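\documentclass[prd,a4paper,nofootinbib,10pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Logarithmic corrections to the black hole entropy at finite noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the angular Drinfeld twist affects the entropy of a scalar probe outside a nonextremal Reissner-Nordstr\"om black hole, with no expansion in the deformation parameter $a$ and no WKB approximation. For the free charged probe the Seiberg-Witten map sums to a radius-dependent rotation. The brick-wall spectrum is therefore independent of $a$, and the noncommutative logarithm reported earlier for this model is absent. Such a logarithm does arise for a real probe with a normal-ordered quartic star interaction. At first order in the coupling we prove that any $a\neq0$ removes exactly one third of the area divergence of the interaction entropy, both for a reflecting wall and for a volume cutoff. For the volume cutoff the missing third is replaced by a squared logarithm and a logarithm, whose coefficients we obtain exactly. They depend only on the product of $a$ and the surface gravity, and the effect persists for the Schwarzschild black hole.
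\end{abstract}

\maketitle

\section{Introduction}

The Bekenstein-Hawking area law \cite{Bekenstein,Hawking} receives corrections from the quantum fields surrounding a black hole. The thermal entropy of these fields diverges at the horizon, and it can be regulated by a brick wall \cite{thooft} or by cutting off the volume integral \cite{frolov}. The leading divergence is proportional to the area. It is followed by a logarithmic term, which has been studied with heat kernel methods \cite{solo,sen} and with higher orders of the WKB expansion \cite{sub}.

Noncommutative (NC) spacetime \cite{dfr} brings in a new length, and one may ask whether it changes these divergences. Gupta, Juri\'c, Samsarov and Smoli\'c \cite{gjss} addressed this question for the model of \cite{andelo}, a free charged scalar on the Reissner-Nordstr\"om (RN) background deformed by the angular twist. Starting from the field equation at first order in the deformation parameter $a$, and working at the lowest WKB order, they reported a logarithmic correction proportional to $a^2$. Their method was extended to the charged BTZ black hole \cite{btz}, and to arbitrary dimensions and higher WKB orders \cite{hrelja}. It was later observed that the field equation terminates at order $a^2$ \cite{exact}. For a related deformation of the horizon itself, the relative entropy of coherent states has been computed perturbatively \cite{dorau}.

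Here we keep $a$ finite and use the exact modes. We first show that the entropy in the model of \cite{gjss} has no NC correction at all. We then show that the effect proposed in \cite{gjss} does occur, in a different form, once the probe interacts with itself. Our main result is Eq.~\eqref{main}, which holds at first order in the quartic coupling with a volume cutoff. It says that the nonplanar part of the entropy has no area divergence and consists of a squared logarithm, a logarithm and a finite term. Both logarithmic coefficients are found as exact functions of $a\kappa$, where $\kappa$ is the surface gravity. The leading one behaves as $-1/(768a^2\kappa^2)$ for small $a\kappa$, so it cannot be reached by expanding in $a$. We prove the loss of the nonplanar area term for the reflecting wall as well.

Several ingredients have precedents. The separation into planar and nonplanar terms is that of \cite{filk}. On flat Moyal space, the nonplanar free energy is known to be suppressed at high temperature \cite{fischler}, and the first-order entanglement entropy was studied in \cite{rabideau}. Gayral \cite{gayral} expressed nonplanar graphs on curved spaces through off-diagonal kernels and pointed out the role of the fixed points of the isometries. For the angular twist in flat space, the softening of the nonplanar self-energy was found in \cite{lizzi}, and its lattice of exceptional momenta was analysed in \cite{bv}. Both the fixed points and the lattice will appear below. To our knowledge, the nonplanar entropy of a black hole has not been calculated before.

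The plan is the following. Section II solves the free model. Section III derives the entropy of the interacting probe. Section IV specializes to the Schwarzschild black hole and describes the crossover to the commutative result, and Section V discusses the scope of the results. The estimates are proved in three appendices.

We set $k_B=\hbar=c=1$ and take $a\geq0$. In estimates, $C$ and $c$ denote positive constants that may change from line to line.

\section{The free probe in the brick-wall model}

The background is the nonextremal RN solution
\begin{equation}
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad f=1-\frac{2GM}{r}+\frac{GQ^2}{r^2},\qquad A_t=-\frac{qQ}{r},
\end{equation}
where the charge $q$ of the probe is absorbed into the potential. The outer horizon has radius $r_+$, area $\mathcal{A}=4\pi r_+^2$ and surface gravity $\kappa=f'(r_+)/2>0$. The angular twist $\mathcal{F}=\exp(-\frac i2\theta^{\rho\sigma}\partial_\rho\otimes\partial_\sigma)$ has $\theta^{t\phi}=-\theta^{\phi t}=a$ as its only nonzero components. On modes $e_j\propto e^{-iE_jt+im_j\phi}$ its star product is
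\begin{equation}\label{star}
e_1\star\cdots\star e_n=\exp\Big[\frac{ia}{2}\sum_{j<k}(E_jm_k-m_jE_k)\Big]\,e_1\cdots e_n .
\end{equation}
In particular, functions of $r$ and $\theta$ multiply pointwise, and the star drops out of a quadratic action.

In the brick-wall model the field vanishes at $r=r_++h$ and at $r=L$. If $N(E)$ counts the modes with energy up to $E$, then
\begin{equation}\label{FS}
F=-\int_0^\infty\frac{N(E)\,dE}{e^{\beta E}-1},\qquad S=\beta^2\frac{\partial F}{\partial\beta}\Big|_{\beta=2\pi/\kappa},
\end{equation}
where the derivative is taken at fixed geometry.

\subsection{The Seiberg-Witten map to all orders}

The probe of \cite{andelo,gjss} has the action
\begin{equation}\label{action}
\int d^4x\sqrt{-g}\,\Big(g^{\mu\nu}(D_\mu\hat\Phi)^\dagger\star D_\nu\hat\Phi-\mu^2\hat\Phi^\dagger\star\hat\Phi\Big),\qquad D_\mu\hat\Phi=\partial_\mu\hat\Phi-i\hat A_\mu\star\hat\Phi .
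\end{equation}
The hatted fields are the unique power series that reduce to $A_\mu$ and $\Phi$ at $a=0$ and solve the Seiberg-Witten equations \cite{sw,aschieri}
\begin{equation}\label{SW}
a\,\partial_a\hat A_\mu=-\frac14\theta^{\rho\sigma}\{\hat A_\rho,\partial_\sigma\hat A_\mu+\hat F_{\sigma\mu}\}_\star,\qquad
a\,\partial_a\hat\Phi=-\frac14\theta^{\rho\sigma}\hat A_\rho\star(\partial_\sigma\hat\Phi+D_\sigma\hat\Phi).
\end{equation}
Since $A_\phi$, $\partial_\phi A_\mu$ and $F_{\phi\mu}$ all vanish, the first equation is solved by $\hat A_\mu=A_\mu$. The second then reads $\partial_a\hat\Phi=-\frac12A_t\partial_\phi\hat\Phi$, which gives
\begin{equation}\label{rot}
\hat\Phi(t,r,\theta,\phi)=\Phi\Big(t,r,\theta,\phi+\frac{aqQ}{2r}\Big).
\end{equation}
Moreover $A_t\star\hat\Phi=A_t\hat\Phi$, so \eqref{action} is the commutative action for $\hat\Phi$. For $\Phi=e^{-iEt}R_{lm}(r)Y_{lm}$ the exact radial equation is therefore
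\begin{equation}\label{radial}
\frac1{r^2}\Big(\partial_r-\frac{imaqQ}{2r^2}\Big)r^2f\Big(\partial_r-\frac{imaqQ}{2r^2}\Big)R_{lm}
-\Big[\frac{l(l+1)}{r^2}+\mu^2-\frac1f\Big(E-\frac{qQ}{r}\Big)^2\Big]R_{lm}=0 .
\end{equation}
Its $a$-dependent terms are
\begin{equation}\label{terms}
-ima\frac{qQ}{r^3}\Big[\frac{rf'}{2}R_{lm}+rfR'_{lm}\Big]-\frac{m^2a^2q^2Q^2f}{4r^4}R_{lm}.
\end{equation}
The linear term agrees with \cite{andelo,gjss}, because $rf'/2=GM/r-GQ^2/r^2$. The expansion stops at second order, as found in \cite{exact}. However, the closed solution \eqref{rot} fixes the quadratic term to be one half of that in Eq.~(18) of \cite{exact}.

\subsection{Entropy of the free probe}

The substitution $R_{lm}=e^{-imaqQ/2r}\hat R_{lm}$ turns \eqref{radial} into the commutative equation and preserves both boundary conditions. Hence every eigenfrequency is independent of $a$, for all $h$ and $L$. The same is true of any quantity built from the spectrum, whichever prescription is adopted for the superradiant modes. Thus
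\begin{equation}\label{nogo}
S_{\rm free}(a)=S_{\rm free}(0).
\end{equation}
The argument applies to every static, rotationally symmetric background whose only potential is $A_t(r)$. This includes the backgrounds of \cite{btz,hrelja}.

The origin of the logarithm in \cite{gjss} can be read from \eqref{terms}. The wave number used there retains the first term in the square bracket and omits the second. These two terms are removed together by the phase of $R_{lm}$. Taken alone, the first acts as an imaginary potential, and its square produces the reported correction.

\section{Noncommutative correction to the entropy of an interacting probe}

By \eqref{star}, a phase can survive in a thermal average when two contractions cross. This does not happen at first order for the charged vertex $\hat\Phi^\dagger\star\hat\Phi\star\hat\Phi^\dagger\star\hat\Phi$. We therefore take a real, minimally coupled field of mass $\mu\geq0$ that vanishes at $r=L$, with an interaction Hamiltonian of the type introduced in \cite{dfr},
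\begin{equation}\label{HI}
H_I=\frac{\lambda}{4!}\int_{r_++h}^{L}r^2dr\int d\Omega\;:\!\Phi\star\Phi\star\Phi\star\Phi\!:\Big|_{t=0}.
\end{equation}
Here $\Phi$ is the free field, and normal ordering refers to its ground state. Zero-point terms are thus omitted, as they are in \eqref{FS}. The free entropy does not depend on $a$. The first-order change of the free energy is the free thermal average $F_1=\langle H_I\rangle_\beta$, and we denote the corresponding entropy by $S_1(a)$.

There are two standard ways to treat the inner boundary \cite{frolov}. With a \emph{reflecting wall} the field vanishes at $r_++h$. With a \emph{volume cutoff} the modes extend to the horizon, and $h$ only limits the integral in \eqref{HI}. We use the volume cutoff until the last paragraph of this section.

\subsection{Planar and nonplanar terms}

Introduce the dimensionless quantities
\begin{equation}
\nu=E/\kappa,\qquad b=\beta\kappa,\qquad \alpha=a\kappa,\qquad dx=-\kappa\,dr/f .
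\end{equation}
The horizon is at $x=\infty$, and we fix the origin of $x$ by requiring
\begin{equation}\label{U}
U(x)\equiv\frac{f}{\kappa^2r^2}=4e^{-2x}\big(1+O(e^{-2x})\big).
\end{equation}
Let $x_0$ and $X$ correspond to $r=L$ and $r=r_++h$. If $\epsilon$ is the proper distance from the horizon to the cutoff, then $f(r_++h)=\kappa^2\epsilon^2(1+O(\epsilon^2))$, so that
\begin{equation}\label{X}
X=\frac12\ln\frac{\mathcal{A}}{\pi\epsilon^2}+O(\epsilon^2).
\end{equation}
The field has the expansion
\begin{equation}
\Phi=\sum_{lm}\int_0^\infty\frac{d\nu}{\sqrt{2\nu}}\,\frac{\psi_{\nu l}(x)}{r}\Big(c_{\nu lm}e^{-i\kappa\nu t}Y_{lm}+{\rm h.c.}\Big)
\end{equation}
in canonically normalized oscillators. The real functions $\psi_{\nu l}$ vanish at $x_0$, approach $\sqrt{2/\pi}\sin(\nu x+\delta)$ as $x\to\infty$, and solve
\begin{equation}\label{schr}
-\psi''+V_l\psi=\nu^2\psi,\qquad V_l=l(l+1)U+U_1,\qquad U_1=\frac{f}{\kappa^2}\Big(\frac1r\frac{df}{dr}+\mu^2\Big).
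\end{equation}

The average of \eqref{HI} is a sum over three pairings. Each contraction carries a Bose factor and runs over both signs of the frequency. The phase \eqref{star} equals $1$ for the planar pairings $(12)(34)$ and $(14)(23)$, and $e^{i\alpha(\nu\tilde m-m\tilde\nu)}$ for the nonplanar pairing $(13)(24)$. The sums over $m$ and $\tilde m$ follow from the addition theorem
\begin{equation}
\sum_{m=-l}^{l}|Y_{lm}|^2e^{im\vartheta}=\frac{2l+1}{4\pi}P_l\Big(1-2\sin^2\theta\sin^2\frac\vartheta2\Big).
\end{equation}
Define
\begin{equation}\label{K}
w(\nu)=\frac{|\nu|}{e^{b|\nu|}-1},\qquad s(\nu)=\Big|\sin\frac{\alpha\nu}{2}\Big|,\qquad
K_\nu(x,\sigma)=\frac{\pi}{2\nu^2}\sum_l(2l+1)\,\psi_{|\nu|l}(x)^2P_l(1-2\sigma^2),
\end{equation}
and write $s=s(\nu)$, $\tilde s=s(\tilde\nu)$. Each contraction then gives $wK_\nu\,d\nu/(4\pi^2r^2)$. Using $r^2|dr|=\kappa r^4U|dx|$ we find
\begin{equation}\label{F1}
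F_1=\frac{\lambda\kappa}{96\pi^3}\big[2I(0)+I(\alpha)\big],\qquad
S_1(a)=\frac{\lambda}{24\pi}\big[2\dot I(0)+\dot I(\alpha)\big],
\end{equation}
where a dot denotes $\partial/\partial b$ at $b=2\pi$, and
\begin{equation}\label{I}
I(\alpha)=\int_{x_0}^{X}dx\,U\int_0^{\pi/2}d\theta\sin\theta\int_{\mathbb{R}^2}d\nu\,d\tilde\nu\;w(\nu)w(\tilde\nu)\,K_\nu(x,\tilde s\sin\theta)\,K_{\tilde\nu}(x,s\sin\theta).
\end{equation}
These formulas are exact in $a$. The two ends of each nonplanar line are rotated against each other by an angle proportional to the energy of the other line.

\subsection{The near horizon limit}

The optical metric near a nondegenerate horizon is asymptotically hyperbolic \cite{frolov,gibbons}. The optical distance between the ends of a nonplanar line grows without bound there, so a local WKB kernel is not adequate. We need an estimate that is uniform in the angle and valid down to zero frequency. In Appendix A we prove that there is a fixed $x_1\geq1$ such that, with $Z=\sinh x$,
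\begin{equation}\label{kernel}
\big|K_\nu(x,\sigma)-Z^2\varphi_\nu(\sigma Z)\big|\leq C(1+|\nu|)^7x^5,\qquad
\varphi_\nu(z)=\frac{\sin\nu\rho}{\nu\sinh\rho},\quad \rho=2\,{\rm arsinh}\,z,
\end{equation}
for all $x\geq x_1$, $0\leq\sigma\leq1$ and $\nu\neq0$. We also show there that the region $x\leq x_1$ contributes to $\dot I$ a constant that is bounded uniformly in $\alpha$.

Inserting the main term of \eqref{kernel} into \eqref{I} leads to the function
\begin{equation}\label{G}
\mathcal{G}(y)=\int_{\mathbb{R}^2}d\nu\,d\tilde\nu\;w(\nu)w(\tilde\nu)\,\varphi_\nu(y\tilde s)\,\varphi_{\tilde\nu}(ys),
\end{equation}
which depends only on $\alpha$ and $b$. Since $U=Z^{-2}(1+O(Z^{-2}))$, we have
\begin{equation}\label{Ired}
\dot I(\alpha)={\rm const}+\int_{x_1}^Xdx\Big[Z^2\int_0^{\pi/2}d\theta\sin\theta\;\dot{\mathcal{G}}(Z\sin\theta)+\mathcal{R}(x)\Big].
\end{equation}
The weights $w$ and $\dot w$ decay exponentially and $|\varphi_\nu|\leq1$. Hence the remainder obeys $|\mathcal{R}|\leq Cx^5$, uniformly in $\alpha$.

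For $\alpha=0$ we have $\mathcal{G}=\pi^4/(9b^4)$ and $\dot{\mathcal{G}}=-1/(72\pi)$. This gives the commutative result
\begin{equation}\label{comm}
S_1(0)=-\frac{\lambda\,\mathcal{A}}{4608\pi^3\epsilon^2}+O(X^6).
\end{equation}
As a check, the same area term follows from integrating the flat space entropy density $-\lambda T^3/288$ at the local Unruh temperature.

Now fix $\alpha>0$. At large $y$ the integral \eqref{G} concentrates on the frequencies $\nu_k=2\pi k/\alpha$, $k\in\mathbb{Z}$, for which the rotation is trivial. Appendix B shows that
\begin{equation}\label{Gas}
\dot{\mathcal{G}}(y)=\frac{\dot g}{y^2}+O(y^{-5/2}),\qquad
g=\frac{\pi^2}{\alpha^2}\Big(\sum_{k\in\mathbb{Z}}\frac{\tanh\pi|\nu_k|}{e^{b|\nu_k|}-1}\Big)^2,
\end{equation}
where the term $k=0$ is understood as its limit $\pi/b$. It also shows that, uniformly in $\tilde\nu$,
\begin{equation}\label{oneline}
\int d\nu\,e^{-c|\nu|}\,|\varphi_{\tilde\nu}(ys)|\leq\frac{C}{1+y}.
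\end{equation}
By \eqref{oneline}, the terms of $\mathcal{R}$ that contain the error in \eqref{kernel} are at most
\begin{equation}
\frac{C}{Z^2}\int_0^{\pi/2}d\theta\sin\theta\Big[\frac{x^5Z^2}{1+Z\sin\theta}+x^{10}\Big]=O(x^5e^{-x}).
\end{equation}
By \eqref{Gas}, replacing $U$ with $Z^{-2}$ costs only $O(xe^{-2x})$. Thus $\mathcal{R}=O(x^5e^{-x})$ for $\alpha>0$.

It remains to evaluate the angular integral in \eqref{Ired}. We put $y=Z\sin\theta$ and subtract $\dot g/y$ from $y\dot{\mathcal{G}}(y)$ for $y>1$. The subtracted term integrates to $\dot g\,{\rm arcosh}\,Z=\dot g\,x+O(e^{-2x})$, and what is left of $y\dot{\mathcal{G}}$ is $O((1+y)^{-3/2})$. Therefore
\begin{equation}\label{ang}
\int_0^Z\frac{y\,\dot{\mathcal{G}}(y)\,dy}{\sqrt{1-y^2/Z^2}}=\dot g\,x+g_1+O(e^{-x/2}),\qquad
g_1=\int_0^1y\,\dot{\mathcal{G}}\,dy+\int_1^\infty\Big(y\,\dot{\mathcal{G}}-\frac{\dot g}{y}\Big)dy .
\end{equation}
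Integration over $x$ yields
\begin{equation}\label{Ifinal}
\dot I(\alpha)=\tfrac12\dot g\,X^2+g_1X+{\rm const}+O(e^{-X/2}).
\end{equation}

\subsection{Entropy of the Reissner-Nordstr\"om black hole}

At $b=2\pi$ the summand in \eqref{Gas} reduces to $1/(e^{2\pi|\nu_k|}+1)$, and its $b$-derivative is $-\nu_k/(2\sinh2\pi\nu_k)$. Combining \eqref{X}, \eqref{F1} and \eqref{Ifinal} gives the main result. \emph{For every nonextremal RN black hole, every $\mu\geq0$, every finite $L>r_+$ and every fixed $a>0$, the first-order entropy with a volume cutoff satisfies}
\begin{equation}\label{main}
S_1(a)=\frac23\,S_1(0)+\lambda\Big[\mathcal{W}_2\ln^2\frac{\mathcal{A}}{\pi\epsilon^2}+\mathcal{W}_1\ln\frac{\mathcal{A}}{\pi\epsilon^2}+\mathcal{V}+O(\epsilon^{1/2})\Big]
\end{equation}
\emph{as $\epsilon\to0$, where $\mathcal{V}$ is independent of $\epsilon$ and}
\begin{equation}\label{W}
\mathcal{W}_2=-\frac{1}{384\,a^2\kappa^2}\Big(\sum_{k\in\mathbb{Z}}\frac{1}{e^{4\pi^2|k|/a\kappa}+1}\Big)\Big(\sum_{k\in\mathbb{Z}}\frac{4\pi^2k/a\kappa}{\sinh(4\pi^2k/a\kappa)}\Big),\qquad
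\mathcal{W}_1=\frac{g_1}{48\pi}.
\end{equation}
The $k=0$ term of the second sum equals $1$, and $g_1$ is the convergent integral in \eqref{ang}.

The first term of \eqref{main} is the planar part. It includes the subleading terms of \eqref{comm} and does not depend on $a$. The bracket is the whole nonplanar part. The coefficient $\mathcal{W}_2$ is strictly negative for every $a>0$. Both $\mathcal{W}_2$ and $\mathcal{W}_1$ are functions of $a\kappa$ alone, so they are insensitive to the mass of the probe and the size of the box. The square of the logarithm has a simple origin. By \eqref{Gas}, the nonplanar density near the horizon behaves as $1/(f\sin^2\theta)$ away from the axis, instead of $1/f^2$. One logarithm comes from the radial integral, and the other from the approach to the poles.

For the reflecting wall, \eqref{F1} holds with sums in place of the frequency integrals. In Appendix C we prove that in this case, for every fixed $a>0$,
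\begin{equation}\label{wall}
\frac{S_1(a)}{S_1(0)}=\frac23+O\big(X^3e^{-X/4}\big).
\end{equation}
Hence one third of the leading divergence of $S_1$ is lost with either regulator.

\section{The Schwarzschild limit}

The correction reported in \cite{gjss} is proportional to $q^2Q^2$, whereas \eqref{main} holds at $Q=0$ as it stands. In that case $\kappa=1/(2r_+)$ and $\alpha^2=\pi a^2/\mathcal{A}$. For small $\alpha$ the terms $k=0$ dominate \eqref{W}, and
\begin{equation}\label{Wsch}
\mathcal{W}_2=-\frac{\mathcal{A}}{768\pi a^2}\Big[1+O\big(\alpha^{-1}e^{-4\pi^2/\alpha}\big)\Big].
\end{equation}

The pole at $a=0$ shows that the limits $a\to0$ and $\epsilon\to0$ do not commute. To connect them, let $r_+\to\infty$ at fixed $a$ and $\epsilon$, keeping $\mu r_+$ and $L/r_+$ fixed. Then \eqref{schr} is unchanged, $\alpha\to0$, and $\alpha e^X/4\to\tau\equiv a/(4\epsilon)$. We may use \eqref{Ired} with the uniform bound $|\mathcal{R}|\leq Cx^5$. At fixed $v=e^{x-X}$ we have $Zs(\nu)\to\tau v|\nu|$. Let $\mathcal{G}_*$ denote \eqref{G} with $s(\nu)$ replaced by $|\nu|$. Dominated convergence gives
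\begin{equation}
e^{-2X}\dot I(\alpha)\longrightarrow\frac14\int_0^1v\,dv\int_0^{\pi/2}d\theta\sin\theta\;\dot{\mathcal{G}}_*(\tau v\sin\theta).
\end{equation}
Integrating over $v$ at fixed $z=v\sin\theta$, we obtain
\begin{equation}\label{cross}
S_1(a)=-\frac{\lambda\,\mathcal{A}}{13824\pi^3\epsilon^2}\big[2+\mathcal{C}(\tau)+o(1)\big],\qquad
\mathcal{C}(\tau)=-144\pi\int_0^1dz\;z\;{\rm arcosh}(1/z)\;\dot{\mathcal{G}}_*(\tau z).
\end{equation}

For small $\tau$ we use $\varphi_\nu(z)=1-\frac23(1+\nu^2)z^2+O((1+\nu^4)z^4)$. It gives $\mathcal{G}_*=M_0^2-\frac43M_2(M_0+M_2)y^2+O(y^4)$, where $M_0=\int w\,d\nu=\pi^2/(3b^2)$ and $M_2=\int\nu^2w\,d\nu=2\pi^4/(15b^4)$. For large $\tau$ we use $\dot{\mathcal{G}}_*=-\pi/(16y^2)+O(y^{-5/2})$, from Appendix B. The two limits are
\begin{equation}
\mathcal{C}(\tau)=1-\frac{17}{225}\tau^2+O(\tau^4),\qquad
\mathcal{C}(\tau)=\frac{9\pi^2}{2\tau^2}\big[\ln^2\tau+O(\ln\tau)\big].
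\end{equation}
An expansion in $a$ thus begins with a term proportional to $a^2\mathcal{A}/\epsilon^4$, which is more singular than the area term. For $a\gg\epsilon$ the full nonplanar entropy is instead
\begin{equation}
-\frac{\lambda\,\mathcal{A}}{192\pi a^2}\ln^2\frac a\epsilon
\end{equation}
to leading order, with the same coefficient of $\ln^2\epsilon$ as in \eqref{Wsch}. For a large black hole, the length $a$ therefore replaces the cutoff in the nonplanar area term, and it also replaces $r_+$ as the scale inside the logarithm.

\section{Final Remarks}

We have found the dependence of the entropy on the angular twist without expanding in $a$. The free charged probe on the RN background has exactly the commutative spectrum. The self-interacting real probe loses one third of its first-order area divergence, and with a volume cutoff it acquires the logarithms \eqref{main}. This bears on the question raised in \cite{gjss} of whether the horizon divergence survives at finite noncommutativity. To this order it does survive, through the free and planar terms, while the nonplanar term becomes logarithmic.

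The results for the interacting probe concern the first order in $\lambda$ of the Hamiltonian \eqref{HI}, and we have not controlled higher orders. A covariant renormalization in place of normal ordering would add terms with vacuum lines. In a braided quantization nonplanar graphs are absent altogether \cite{bv}. For the reflecting wall we have proved only \eqref{wall}. We do not claim that \eqref{W} applies to it, since the squared logarithm comes from narrow frequency intervals and may be sensitive to a discrete spectrum.

Rotating and magnetically charged black holes remain to be studied. They have $A_\phi\neq0$, so the right-hand side of the first equation in \eqref{SW} need not vanish, and even a free probe may be affected by the twist.

\appendix

\section{Uniform estimate of the mode sum}

Put $p=2l+1$ and $\xi=pe^{-x}$, and take $\nu>0$. Constants in this appendix do not depend on $l$, $\nu$ or $x$. We compare $\psi=\psi_{\nu l}$ with the regular solution $\psi_0$ for the potential $V_l^0=l(l+1)/\sinh^2x$ on $(0,\infty)$, normalized by $\psi_0\to\sqrt{2/\pi}\sin(\nu x+\delta_0)$.

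The functions $\psi_0Y_{lm}/\sinh x$ are the normalized eigenfunctions of $-\Delta-1$ on the unit hyperbolic three-space. The spectral density of that operator between points at distance $\rho$ is $\nu\sin(\nu\rho)/(2\pi^2\sinh\rho)$ \cite{camporesi}. Two points at radius $x$ separated by an angle $\gamma$ have $\sinh(\rho/2)=Z\sin(\gamma/2)$. Hence replacing $\psi$ by $\psi_0$ in \eqref{K} gives exactly $Z^2\varphi_\nu(\sigma Z)$. Since $|P_l|\leq1$, the estimate \eqref{kernel} follows from
\begin{equation}\label{goal}
\sum_lp\,|\psi^2-\psi_0^2|\leq C\nu^2(1+\nu)^7x^5,\qquad x\geq x_1 .
\end{equation}

The functions $U$ and $U_1$ are positive on $[x_0,\infty)$, because $df/dr>0$ for $r\geq r_+$. Near the horizon they are analytic in $e^{-2x}$ with a simple zero. We can therefore choose $x_1>\max(x_0,1)$ so that both decrease on $[x_1,\infty)$ and both attain their minimum over $[x_0,x_1]$ at $x_1$. Using \eqref{U} we also have
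\begin{equation}\label{pot}
c\,\xi^2\leq V_l\leq C\xi^2\quad(x\geq x_0),\qquad |V_l-V_l^0|\leq Cp^{-2}\xi^2(1+\xi^2)\quad(x\geq x_1).
\end{equation}

\subsection{An energy inequality}

Let a real function $u$ solve $u''=(V-\nu^2)u+J$ on $[x_*,\infty)$. Suppose that $V\geq\nu^2$ on $[x_*,x_t]$, and that $V\leq\nu^2$ and $V'\leq0$ on $[x_t,\infty)$. Put $\mathcal{E}=u'^2+(\nu^2-V)u^2$. We claim that
\begin{equation}\label{energy}
\sup|u'|\leq\sqrt{\mathcal{E}(\infty)}+|u'(x_*)|+\int_{x_*}^\infty|J|\,dx,
\end{equation}
and that the term $|u'(x_*)|$ can be dropped if $J=0$ and $u(x_*)=0$.

For $x\geq x_t$ we have $u'^2\leq\mathcal{E}$ and $\mathcal{E}'=-V'u^2+2Ju'\geq-2|J|\sqrt{\mathcal{E}}$. This gives $|u'(x)|\leq\sqrt{\mathcal{E}(\infty)}+\int_x^\infty|J|$. For $x<x_t$ we may assume, after an overall change of sign, that $u'(x)>\int_{x_*}^{x_t}|J|$, since otherwise there is nothing to prove. If $u(x)\geq0$, then to the right of $x$ we have $u''\geq-|J|$ as long as $u'>0$. So $u'$ stays positive up to $x_t$, and $u'(x)\leq u'(x_t)+\int_x^{x_t}|J|$. If $u(x)<0$, the same argument applied to the left gives $u'(x)\leq u'(x_*)+\int_{x_*}^x|J|$. When $J=0$ and $u(x_*)=0$, the functions $u$ and $u'$ have the same sign on $[x_*,x_t]$, so the second case does not occur. This proves the claim.

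\subsection{Bounds on a single mode}

We next show that
\begin{equation}\label{mode}
|\psi|+|\psi'|+|\psi_0|+|\psi_0'|\leq C\nu x\,e^{-c\xi/(1+\nu)},\qquad x\geq x_1 .
\end{equation}
Both modes have $\mathcal{E}(\infty)=2\nu^2/\pi$. If $\nu^2\leq V_l(x_1)$, then \eqref{energy} applies with $x_*=x_0$, and it gives $|\psi'|\leq\nu$ and $|\psi|\leq\nu(x-x_0)$. If $\nu^2>V_l(x_1)$, then $\nu\geq c$, and $\mathcal{E}$ is nondecreasing on $[x_1,\infty)$, so again $|\psi'|\leq\nu$ there. At a fixed point $x_2>x_1$ with $V_l(x_2)\leq V_l(x_1)/2$ for all $l$, we then have $\psi^2\leq2\mathcal{E}/\nu^2\leq4/\pi\leq C\nu^2$. In both cases $|\psi|+|\psi'|\leq C\nu x$ for $x\geq x_1$. The same bound for $\psi_0$ is explicit when $l=0$, and it follows from \eqref{energy} with $x_*\to0$ when $l\geq1$.

This proves \eqref{mode} for $\xi\leq C_0(1+\nu)$, with any fixed $C_0$. Take $C_0$ large and consider a point $x$ with $\xi>C_0(1+\nu)$. Then $l\geq1$, and both potentials exceed $\nu^2+c^2\xi^2$ everywhere to the left of $x+1$. There $\psi$ and $\psi'$ have the same sign, and comparison with a constant potential gives
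\begin{equation}
|\psi(x)|\cosh c\xi+|\psi'(x)|\frac{\sinh c\xi}{c\xi}\leq|\psi(x+1)|\leq C\nu x .
\end{equation}
The same holds for $\psi_0$, which completes the proof of \eqref{mode}.

\subsection{Comparison of the modes}

By \eqref{mode}, the terms with $pe^{-x_1}\leq C_0(1+\nu)$ contribute at most $C\nu^2(1+\nu)^2x^2$ to \eqref{goal}. For the remaining terms $x_1$ lies in the forbidden region. Put
\begin{equation}
u=\psi-\psi_0,\qquad J=(V_l-V_l^0)\psi,\qquad W=\psi'\psi_0-\psi\psi_0',\qquad \eta=(1+\nu)^5\,\frac{\ln^2p}{p^2}.
\end{equation}
Then $u''=(V_l^0-\nu^2)u+J$ and $W'=J\psi_0$. We apply \eqref{pot} and \eqref{mode}, using $\xi$ as the integration variable and $x\leq\ln p+|\ln\xi|$. At $x_1$ we use $e^{-cp/(1+\nu)}\leq C(1+\nu)^2p^{-2}$. The result is
\begin{equation}
|u(x_1)|+|u'(x_1)|+\int_{x_1}^\infty|J|\,dx\leq C\nu\eta,\qquad
|W(\infty)|\leq|W(x_1)|+\int_{x_1}^\infty|J\psi_0|\,dx\leq C\nu^2\eta .
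\end{equation}
Choose the sign of $\psi$ so that $\cos(\delta-\delta_0)\geq0$. Since $|W(\infty)|=(2\nu/\pi)|\sin(\delta-\delta_0)|$, the energy of $u$ obeys
\begin{equation}
\mathcal{E}(\infty)=\frac{4\nu^2}{\pi}\big[1-\cos(\delta-\delta_0)\big]\leq\pi W(\infty)^2 .
\end{equation}
Now \eqref{energy} with $x_*=x_1$ gives $|u|\leq C\nu(1+\nu)\eta x$. Multiplying by the bound \eqref{mode} for $|\psi+\psi_0|$, we find that these terms contribute at most
\begin{equation}
C\nu^2(1+\nu)^6x^2\sum_l\frac{\ln^2p}{p}\,e^{-cpe^{-x}/(1+\nu)}\leq C\nu^2(1+\nu)^6x^2\big[x+\ln(1+\nu)\big]^3 .
\end{equation}
This proves \eqref{goal}.

Finally, let $x_0\leq x\leq x_1$. A mode with $pe^{-x_1}>C_0(1+\nu)$ is monotone on this interval, so it is bounded by its value at $x_1$. For the other modes, a weight $e^{-c\nu}$ is exponentially small in $p$. In addition, $\int_0^\infty\psi^2\nu^{-2}d\nu$ is the diagonal of the Green function of $-\partial_x^2+V_l$, and it is at most $x-x_0$ because $V_l\geq0$. Hence $\int e^{-c|\nu|}K_\nu(x,0)\,d\nu$ is bounded on $[x_0,x_1]$. Since $|K_\nu(x,\sigma)|\leq K_\nu(x,0)$, this region contributes to $I$ and $\dot I$ an amount bounded uniformly in $\alpha$. Together with \eqref{kernel}, this also shows that \eqref{I} converges absolutely and may be differentiated in $b$ under the integral.

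\section{Nonperturbative integration over the frequencies}

Fix $\alpha>0$ and put $B(z)=(1+z)^{-3/2}$. From $\sin(\nu\rho)/\nu=\int_0^\rho\cos(\nu t)\,dt$ and $\sinh\rho=2z\sqrt{1+z^2}$ we get
\begin{equation}\label{phib}
|\varphi_\nu(z)|+|\partial_\nu\varphi_\nu(z)|\leq\frac{\rho+\rho^2}{\sinh\rho}\leq CB(z),\qquad
T(\nu)\equiv\int_0^\infty\varphi_\nu(z)\,dz=\frac1{4\nu}\int_0^\infty\frac{\sin\nu\rho}{\sinh(\rho/2)}\,d\rho=\frac{\pi\tanh\pi\nu}{4\nu}.
\end{equation}

Suppose that $H(\nu,z)$ is Lipschitz in $\nu$, with $|H|+|\partial_\nu H|\leq H_0\,e^{-c|\nu|}B(z)$. Then for $y\geq1$
\begin{equation}\label{loc}
\int d\nu\,H\big(\nu,ys(\nu)\big)=\frac{4}{\alpha y}\sum_k\int_0^\infty H(\nu_k,z)\,dz+O(H_0\,y^{-3/2}).
\end{equation}
To see this, use the variable $\zeta=\sin(\alpha(\nu-\nu_k)/2)$ in the cell $|\nu-\nu_k|\leq\pi/\alpha$. It satisfies $s=|\zeta|$, $|\nu-\nu_k|\leq\pi|\zeta|/\alpha$ and $d\nu=(2/\alpha)(1-\zeta^2)^{-1/2}d\zeta$. Replace the first argument of $H$ by $\nu_k$, replace the square root by $1$, and extend $\zeta$ to the real line. The total error in this cell is at most
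\begin{equation}
CH_0\,e^{-c|\nu_k|}\Big[\int_0^1\frac{\zeta B(y\zeta)}{\sqrt{1-\zeta^2}}\,d\zeta+\int_1^\infty B(y\zeta)\,d\zeta\Big]\leq CH_0\,e^{-c|\nu_k|}y^{-3/2}.
\end{equation}
Summing over $k$ proves \eqref{loc}. The choice $H=e^{-c|\nu|}B(z)$ gives $\int e^{-c|\nu|}B(ys)\,d\nu\leq C/(1+y)$, which implies \eqref{oneline}.

Let each of $w_1$ and $w_2$ be $w$ or $\dot w$. These functions are Lipschitz, and they decay exponentially together with their derivatives. Apply \eqref{loc} at fixed $\tilde\nu$ to $H=w_1(\nu)\varphi_\nu(y\tilde s)\varphi_{\tilde\nu}(z)$, for which $H_0=CB(y\tilde s)$. This gives
\begin{equation}
\int d\nu\,w_1(\nu)\,\varphi_\nu(y\tilde s)\,\varphi_{\tilde\nu}(ys)=\frac{4T(\tilde\nu)}{\alpha y}\sum_kw_1(\nu_k)\varphi_{\nu_k}(y\tilde s)+O\big(B(y\tilde s)\,y^{-3/2}\big).
\end{equation}
Now multiply by $w_2(\tilde\nu)$ and integrate over $\tilde\nu$. The error integrates to $O(y^{-5/2})$, and a second use of \eqref{loc} on the main term gives
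\begin{equation}
\frac{16}{\alpha^2y^2}\Big(\sum_kw_1(\nu_k)T(\nu_k)\Big)\Big(\sum_kw_2(\nu_k)T(\nu_k)\Big)+O(y^{-5/2}).
\end{equation}
Since $\dot{\mathcal{G}}$ is twice this double integral with $w_1=w$ and $w_2=\dot w$, we obtain \eqref{Gas}.

When $s(\nu)$ is replaced by $|\nu|$, the bound $|H(\nu,z)-H(0,z)|\leq H_0\min(|\nu|,2)B(z)$ gives
\begin{equation}
\int d\nu\,H(\nu,y|\nu|)=\frac2y\int_0^\infty H(0,z)\,dz+O(H_0\,y^{-3/2}).
\end{equation}
The same two steps then yield $\mathcal{G}_*=\pi^4/(4b^2y^2)+O(y^{-5/2})$ and $\dot{\mathcal{G}}_*=-\pi/(16y^2)+O(y^{-5/2})$.

\section{The reflecting wall}

Take $X$ large. Let $\chi=\chi_{jl}$ be the normalized Dirichlet eigenfunctions of \eqref{schr} on $[x_0,X]$, with frequencies $\nu=\nu_{jl}>0$, $j\geq1$. Equation \eqref{I} becomes
\begin{equation}\label{Iwall}
I(\alpha)=\pi^2\sum_{jl,\tilde\jmath\tilde l}\frac{w(\nu)w(\tilde\nu)}{\nu^2\tilde\nu^2}\;\Pi\;p\tilde p\int U\chi^2\tilde\chi^2dx,\qquad
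\Pi=\int_0^{\pi/2}d\theta\sin\theta\,P_l(1-2\tilde s^2\sin^2\theta)P_{\tilde l}(1-2s^2\sin^2\theta).
\end{equation}
On this interval $U\geq ce^{-2X}$ and $V_l\geq cp^2U$. The min-max principle therefore gives
\begin{equation}\label{minmax}
\nu_{jl}\geq c\,\big(j/X+pe^{-X}\big),\qquad \nu_{j\tilde l}^2-\nu_{jl}^2\geq c\,(\tilde p^2-p^2)e^{-2X}\quad(\tilde l>l).
\end{equation}
The identity $\int(\chi'^2+V_l\chi^2)\,dx=\nu^2$ implies $\sup\chi^2\leq\nu$ and $p^2\int U\chi^2dx\leq C\nu^2$. By the Cauchy-Schwarz inequality, $p\tilde p\int U\chi^2\tilde\chi^2dx\leq C(\nu\tilde\nu)^{3/2}$. With \eqref{minmax} this yields
\begin{equation}\label{sums}
|\dot I(\alpha)|\leq CX\sum_{jl,\tilde\jmath\tilde l}e^{-c(\nu+\tilde\nu)}|\Pi|,\qquad
\sum_{jl}e^{-c\nu}\leq CXe^X,\qquad \sum_{jl}\frac{e^{-c\nu}}{\sqrt p}\leq CXe^{X/2}.
\end{equation}

Bernstein's inequality \cite{szego} implies $|P_l(\cos\gamma)|\leq C(p\sin\gamma)^{-1/2}$. The angle in the first Legendre polynomial of $\Pi$ obeys $\sin\gamma\geq\tilde s\sin2\theta$, so $|\Pi|\leq C\min(1,(p\tilde s)^{-1/2})$. Fix $\alpha>0$. By \eqref{sums}, the terms with $\tilde s\geq e^{-X/2}$ contribute at most $CX^3e^{7X/4}$ to $|\dot I(\alpha)|$.

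In the other terms, $\tilde\nu^2$ lies within $C(1+k)e^{-X/2}$ of $(2\pi k/\alpha)^2$ for some integer $k\geq0$. By \eqref{minmax}, for a given $k$ there are at most $C(1+k)X$ possible values of $\tilde\jmath$, and for each of them at most $C(1+k)^{1/2}e^{3X/4}$ values of $\tilde l$. The sum of $e^{-c\tilde\nu}$ over these modes is thus at most $CXe^{3X/4}$. Using $|\Pi|\leq1$ for them, we conclude that
\begin{equation}\label{upper}
|\dot I(\alpha)|\leq CX^3e^{7X/4}.
\end{equation}

For $\alpha=0$ we have $I(0)=\int U\varrho^2dx$, where $\varrho=\pi\sum_{jl}p\,w(\nu)\nu^{-2}\chi^2$. A trial function supported in $[X-1,X]$ shows that $\nu_{1l}\leq C$ whenever $p\leq e^X$, so $\int\varrho\,dx\geq ce^{2X}$. Since $-\partial_bw\geq w/b$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{lower}
-\dot I(0)\geq\frac{I(0)}{\pi}\geq\frac{(\int\varrho\,dx)^2}{\pi\int U^{-1}dx}\geq c\,e^{2X}.
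\end{equation}
Equations \eqref{F1}, \eqref{upper} and \eqref{lower} prove \eqref{wall}.

\end{document}
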